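\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\sel}{\operatorname{sl}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\CFK}{\widehat{CFK}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}
\title{Cyclic branched covers and the transverse type of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct transverse knots with the same knot type and self-linking number whose $n$-fold cyclic branched covers are not contactomorphic for any $n\geq 2$. This answers a question of Harvey, Kawamuro and Plamenevskaya. We also find infinitely many transverse knots whose invariants in Khovanov and Khovanov-Rozansky homology vanish, although the contact class of the branched double cover does not.
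\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bennequin \cite{Ben}, every transverse link in $(S^3,\xi_{std})$ can be presented as a closed braid. Its knot type and self-linking number do not always determine it \cite{BM}, \cite{EH}. Contact structures lift to covers branched along transverse links \cite{Go}, and these covers are natural candidates for finer invariants.

We use the following notation. The closure of a braid word with $b$ strands and exponent sum $w$ is a transverse link $T$ with $\sel(T)=w-b$. The knot type and $\sel$ are the {\em classical invariants}. For $n\geq2$, let $\Sigma_n(T)$ be the $n$-fold cyclic cover of $S^3$ branched along $T$, with the lifted contact structure. We call $T$ {\em stabilized} if it is the closure of a negatively stabilized braid.

\begin{theorem}\label{known} {\em \cite{HKP}, \cite{Ito}.} Let $n\geq 2$.
\begin{enumerate}
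\item Inserting a positive generator in a braid word changes $\Sigma_n$ by Legendrian surgeries.
\item If $T$ is stabilized, then $\Sigma_n(T)$ is overtwisted.
\item For a knot $T$, the first Chern class of $\Sigma_n(T)$ vanishes, and the number $d_3(\Sigma_n(T))+\frac{n-1}{2}\sel(T)$ depends only on $n$ and the knot type.
\end{enumerate}
\end{theorem}

Plamenevskaya \cite{P2} showed that the non-isotopic transverse $3$-braids of Birman and Menasco have contactomorphic double covers. Harvey, Kawamuro and Plamenevskaya obtained similar results for higher covers and for many other pairs, and asked whether this is a general phenomenon.

\begin{question}\label{question} \cite{HKP}
If transverse knots $T$ and $T'$ have the same classical invariants, are $\Sigma_n(T)$ and $\Sigma_n(T')$ contactomorphic?
\end{question}

To our knowledge this has been open for every $n$. We answer it with cables. For a braid word $V$, let $V^{(2)}$ be the word obtained by substituting $\s_{2i}\s_{2i-1}\s_{2i+1}\s_{2i}$ for each $\s_i$. Put
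\begin{eqnarray*}
W_0&:=&\s_1\s_2\s_3\s_4^2\s_3\s_2\s_1\ (\s_3\s_2\s_4\s_3)^{-1}\ \s_2^3\ \in B_5,\\
W&:=&\s_1\ W_0\ \s_5^3\ \in B_6,\\
T_m&:=&\mbox{the closure of } W^{(2)}\s_1^m\in B_{12}.
\end{eqnarray*}
For odd $m$, the link $T_m$ is a knot.

\begin{theorem}\label{main}
For each odd $m\geq1$ there is a transverse knot $T'_m$ with the classical invariants of $T_m$ such that, for every $n\geq2$, the cover $\Sigma_n(T_m)$ is tight and the cover $\Sigma_n(T'_m)$ is overtwisted.
\end{theorem}

The covers can also differ when all of them are tight.

\begin{theorem}\label{many}
There are arbitrarily large finite families of transverse knots with the same classical invariants whose $n$-fold cyclic branched covers are, for every $n\geq2$, tight and pairwise non-contactomorphic.
\end{theorem}

The knots $T_m$ also settle a question about link homology. Plamenevskaya \cite{P1} defined a transverse invariant $\psi(T)$ in Khovanov homology, and Wu \cite{Wu} defined its analogues $\psi_N(T)$ in $sl(N)$ Khovanov-Rozansky homology. Roberts \cite{Ro} related $\psi(T)$ to the Ozsv\'ath-Szab\'o contact class $c(\Sigma_2(T))\in\HF(-\Sigma_2(T))$ through the spectral sequence of the branched double cover. Baldwin and Plamenevskaya proposed the following implication.

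\begin{conjecture}\label{conj} \cite{BP}
If $c(\Sigma_2(T))\neq0$, then $\psi(T)\neq0$.
\end{conjecture}

It is known under a hypothesis on the homological gradings in which the spectral sequence is supported \cite{BP}, \cite{B2}. In general it is false. Throughout, Floer homology has coefficients in $\Z/2\Z$.

\begin{theorem}\label{floer}
For all sufficiently large odd $m$, we have $c(\Sigma_2(T_m))\neq0$, while $\psi(T_m)=0$ and $\psi_N(T_m)=0$ for all $N\geq2$.
\end{theorem}

In particular, the contact class of the double cover distinguishes $T_m$ from $T'_m$.

Two steps of our argument have parallels in Kawamuro's study \cite{K} of the Khovanov-Rozansky version of the Morton-Franks-Williams (MFW) inequality. There a diagram confines link homology to a range of degrees, and a pair of generators is shown to survive because the limit of a spectral sequence is already known. We apply a degree bound to a diagram on which the Bennequin inequality is sharp, and find that $\psi_N(T_m)$ lies outside the allowed range. We use a spectral sequence with known limit in knot Floer homology (Claim~\ref{claim}) to see that the contact class survives.

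Several ingredients are borrowed. The isotopy in Lemma~\ref{diagram} is a form of the flype with weighted strands of \cite{BM}. Non-destabilizable transverse knots with non-maximal $\sel$ appear in \cite{EH}, and small examples detected by knot Floer homology appear in \cite{CN}. The use of Reeb fields tangent to incompressible tori follows Colin and Honda \cite{CH}, and our count of triangles is modelled on \cite{HKM}.

In Section~\ref{sec2} we find positive diagrams for our knots and prove the vanishing half of Theorem~\ref{floer}. Theorems~\ref{main} and \ref{many} are proved in Section~\ref{sec3}, without Floer homology. Section~\ref{sec4} completes the proof of Theorem~\ref{floer}.

\section{Self-linking numbers of $T_m$}\label{sec2}

Let $J_1$ and $J$ be the closures of $\s_1W_0$ and $W$. Both are knots, $\sel(J)=11-6=5$, and topologically $J$ is the connected sum of $J_1$ and the right-handed trefoil.

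\begin{lemma}\label{diagram}
The knot type of $J_1$ has a positive diagram with $10$ crossings and $5$ Seifert circles. It is fibered, of genus $3$.
\end{lemma}

\begin{proof}
In $\s_i$, let the strand starting in position $i$ pass over. Close the third strand of $\s_2^2\s_1\s_2^{-1}$ to get a tangle $E$ with two strings. The {\em long} string starts in position $1$ and contains the closing arc; it has one self-crossing, which is negative. The {\em short} string starts in position $2$. The two strings cross three times, always positively.

The last two crossings on the long string occur at the second and fourth letters, and it passes over at both. Reroute this overpass so that it crosses over the initial segment of the short string and then goes around the closing arc to its endpoint. The new diagram $E_+$ has three crossings, all between different strings. Their signs still add up to $3$, so they are positive. The two strings meet them in opposite orders. Thus $E_+$ is a twist of three crossings with two coherently oriented bigons.

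Now write
$$\s_1W_0=\s_1^2\s_2\cdot\big[\s_3\s_4^2\s_3\ \s_2\s_1\ (\s_3\s_2\s_4\s_3)^{-1}\ \s_2^2\big]\cdot\s_2.$$
After closing strands $4$ and $5$, the bracket is $E$ with its long string doubled and given one positive full twist. The twist cancels the framing of the negative self-crossing. So we may replace this tangle by $E_+$ with its long string doubled in the plane. We obtain a positive diagram with $6+4$ crossings.

Smooth the crossings of the doubled $E_+$. Each of the three original crossings becomes three parallel arcs. The three middle arcs join into one. The outer arcs give a circle in each bigon and one arc at each end of the twist, and these two arcs lie on opposite sides of the middle one. Hence the whole diagram has $3+2$ Seifert circles, and every crossing involves the circle through the second braid strand. The Seifert surface is therefore a Murasugi sum of fiber surfaces of $(2,k)$-torus links, and so it is a fiber \cite{St}. Its Euler characteristic is $-5$.
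\end{proof}

It follows that the knot type of $J$ has a positive diagram with $13$ crossings and $6$ Seifert circles. By \cite{Ru}, it is also the closure of a quasipositive word $W'$ with $\sel=13-6=7$.

If a word $V$ with exponent sum $w$ closes to a knot $L$, then $V^{(2)}\s_1^m$ closes to the $(2,q)$-cable of $L$, where $q=2w+m$. Its self-linking number is
\begin{equation}\label{cable}
2\sel(L)+q.
\end{equation}
Thus $T_m$ is the $(2,m+22)$-cable of $J$, and $\sel(T_m)=m+32$. The same cable formed from $W'$ has $\sel=m+36$. Let $T'_m$ be the result of stabilizing the latter negatively twice. Then $T_m$ and $T'_m$ have the same classical invariants.

\begin{lemma}\label{vanish}
For odd $m\geq5$, the invariants $\psi(T_m)$ and $\psi_N(T_m)$ vanish.
\end{lemma}

\begin{proof}
Double the above diagram of $J$ and add $m-4$ positive crossings between the parallel strands. This is a positive diagram of the knot type of $T_m$, with $m+48$ crossings and $12$ Seifert circles.

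Normalize the quantum grading so that $\psi_N(T)$ has homological degree $0$ and quantum degree $(N-1)\sel(T)$. For a positive diagram, the only resolution in homological degree $0$ is the oriented one. Each crossing shifts it by $N-1$, and each circle contributes degrees at least $-(N-1)$. This gives a bound of MFW type: the homology in degree $0$ is supported in quantum degrees at least $(N-1)(m+36)$. Since $\sel(T_m)=m+32$, the class $\psi_N(T_m)$ lies in a zero group. The same count with $N=2$ applies to $\psi$, reduced or unreduced, with any coefficients.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{many}}\label{sec3}

Call a transverse link, or a braid word for it, {\em good} if $\Sigma_n$ is tight for all $n\geq2$.

\begin{lemma}\label{closure}
Goodness is preserved by positive stabilization, split union, and insertion of a positive generator. In particular, $V^{(2)}$ is good for any quasipositive word $V$.
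\end{lemma}

\begin{proof}
Positive stabilization is a transverse isotopy. The cover of a split union is the connected sum of the two covers and $n-1$ copies of the tight $S^1\times S^2$, and connected sums preserve tightness \cite{Co}. The third assertion follows from Theorem~\ref{known}(1), since Legendrian surgery preserves tightness of closed manifolds \cite{Wa}. Finally, $V^{(2)}$ arises by inserting positive generators in a word for the trivial braid.
\end{proof}

\begin{lemma}\label{axis}
Let $K$ be any closed braid, with axis $A$. Form $L$ by replacing each component of $K\cup A$ with a closed $2$-braid in a small standard neighborhood. Then $L$ is good.
\end{lemma}

\begin{proof}
We first choose a contact form. Let $\lambda_0$ be the standard form on $S^3$, whose Reeb field $R_0$ generates the Hopf flow. Take $A$ to be an orbit, so that $R_0$ is positively transverse to the disc pages with binding $A$. The braid $K$ is positively transverse to $\xi_{std}$ and to the pages.

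Near each component of $K$ choose coordinates with $\xi_{std}=\ker(ds+r^2d\vartheta)$, such that $G:=\lambda_0(\partial_s)$ equals $1$ on $K=\{r=0\}$. Let $\chi(r)$ be a cutoff function equal to $1$ near $0$. The contact vector field with Hamiltonian $H=1+\chi\,(G-1)$ is
$$R=(1-\chi)R_0+\chi\,\partial_s+(G-1)Z,\qquad |Z|=O(|\chi'|).$$
We have $G-1=O(r)$, and we can make both the support of $\chi$ and $\sup|r\chi'|$ arbitrarily small. Then $H>0$, and $R$ is positively transverse to the pages. It is the Reeb field of $\lambda=\lambda_0/H$.

Choose thin $R$-invariant solid tori around $A$ and the components of $K$. In each, $R$ is positively transverse to the meridian discs. We may take $L$ inside these solid tori, transverse to the discs. The closure $X$ of their complement fibers over the circle. Its fiber is a disc with at least one hole, and $R$ is positively transverse to the fibers.

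Let $\pi:\Sigma_n(L)\to S^3$ be the branched cover. Its contact structure is the kernel of $\tilde\lambda=\pi^*\lambda+\varepsilon\eta$ for small $\varepsilon>0$ \cite{Go}. Here $\eta$ is supported near the branch locus, and close to it $\eta=\rho^2d\varphi$ in normal polar coordinates. On the preimage of a meridian disc, $\pi^*d\lambda$ is positive except at the branch points, where $d\eta$ is positive. So $d\tilde\lambda$ is positive on all these surfaces when $\varepsilon$ is small.

The tori $\pi^{-1}(\partial X)$ thus cut $\Sigma_n(L)$ into surface bundles over the circle. The Reeb field of $\tilde\lambda$ is tangent to the tori and positively transverse to the fibers. No fiber is a disc: over $X$ the fibers cover a disc with holes, and over a solid torus they are connected with Euler characteristic $2-n$. Hence the tori are incompressible on both sides, and the fundamental group of each piece injects into that of $\Sigma_n(L)$.

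A closed Reeb orbit stays in one piece and has positive degree over the base circle, so it is not contractible. By Hofer's theorem \cite{Ho}, every Reeb field on a closed overtwisted manifold has a contractible orbit. Therefore $\Sigma_n(L)$ is tight.
\end{proof}

We will use the following observation twice. Near a binding component of an open book, write $\xi=\ker(ds+r^2d\vartheta)$, with $s\in\mathbb{R}/2\pi\Z$ and pages $\vartheta=\mbox{const}$. The curves
\begin{equation}\label{push}
s=\vartheta,\qquad r=\varepsilon
\end{equation}
give a transverse isotopy, as $\varepsilon$ grows from $0$, from the binding component to a curve meeting each page once.

\medskip
\noindent{\em Proof of Theorem~\ref{main}. }
The first strand of $W_0$ goes once positively around the other four. By (\ref{push}), the closure of $W_0$ is transversely isotopic to the union of a closed $4$-braid and its axis. Thus $W_0^{(2)}$ is good by Lemma~\ref{axis}, and so is its positive stabilization $W_0^{(2)}\s_{10}\s_{11}$. The word $W^{(2)}\s_1^m$ is obtained from this one by inserting positive generators. Hence $T_m$ is good by Lemma~\ref{closure}. On the other hand $T'_m$ is stabilized, and Theorem~\ref{known}(2) applies to it.
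\hfill $\Box$

\medskip
\noindent{\em Proof of Theorem~\ref{many}. }
Fix $r\geq1$. For $0\leq k\leq 2r$, take the split union of $k$ copies of $W$ and $2r-k$ copies of $W'$, and join consecutive copies by one positive generator. The closures all have the knot type of the connected sum of $2r$ copies of $J$, and their self-linking numbers are $16r-1-2k$.

Fix a large odd $q$, and let $U_k$ be the $(2,q)$-cable of the $k$th closure, formed as in (\ref{cable}). The words $W^{(2)}$ and $W'^{(2)}$ are good, so $U_k$ is good by Lemma~\ref{closure}. The $U_k$ have one knot type, and $\sel(U_k)=\sel(U_0)-4k$. The smooth manifold $\Sigma_n(U_k)$ is a union of covers of a nontrivial knot exterior and a surface bundle, along incompressible tori. So it is irreducible and is not $S^3$.

The knots $U_k\# U_{2r-k}$, for $0\leq k\leq r$, have the same classical invariants. Their covers $\Sigma_n(U_k)\#\Sigma_n(U_{2r-k})$ are tight. A tight contact manifold determines its prime summands up to order and contactomorphism \cite{DG}. By Theorem~\ref{known}(3), the $d_3$-invariants of the two summands determine $\{k,2r-k\}$.
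\hfill $\Box$

\section{Proof of Theorem~\ref{floer}}\label{sec4}

We begin with some facts about knot Floer homology \cite{OS}. For a Heegaard diagram of a knot in $S^3$ with basepoints $z,w$, let $\partial_z$ count index one holomorphic discs with $(n_z,n_w)=(1,0)$, and define $\partial_w$ symmetrically. These are chain maps on $\CFK$, and they commute on $\HFK$. They are the first differentials of the vertical and horizontal complexes, in some order. The vertical one lowers both the Maslov grading $M$ and the Alexander grading $A$ by one.

Let $(\mathcal H,\bg,\bb,\ba)$ be a Heegaard triple in which $(\bb,\ba)$ describes the knot, $\beta_0$ is a meridian with $z$ and $w$ on its two sides, and $(\bg,\ba)$ describes $(-p)$-surgery. Counting triangles with $n_z=n_w=0$ and one vertex at the top generator $\Theta$ of $(\bg,\bb)$ gives a map $f$ from $\HFK$ to $\HF$ of the surgery.

\begin{lemma}\label{surgery}
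Suppose $p$ is sufficiently large for the given knot. If $y\in\HFK$ is homogeneous and $\partial_z\partial_wy\neq0$, then $f(y)\neq0$.
\end{lemma}

\begin{proof}
Let $a=A(y)$, and let $C=CFK^\infty$ with its two filtrations $(i,j)$. By the large surgery theorem \cite[Section 4]{OS}, counting triangles gives a quasi-isomorphism from $C\{\min(i,j-a)=0\}$ to $\widehat{CF}$ of the surgery, in one $\mathrm{Spin}^c$ structure. On the subcomplex $C\{i=0,j=a\}$ this map counts exactly the triangles with $n_z=n_w=0$.

Replace $C$ by a reduced model, so that this subcomplex is $\HFK$ in Alexander grading $a$. If $f(y)=0$, then $y=y_1+y_2$, where $y_1$ is a boundary in $C\{i=0,j\geq a\}$ and $y_2$ is a boundary in $C\{i\geq0,j=a\}$. Thus $y_1$ is the leading term of a cycle in the vertical complex, and the first vertical differential kills it. Likewise the first horizontal differential kills $y_2$. Since the two commute, $\partial_z\partial_wy=0$.
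\end{proof}

Next we recall the transverse invariant. The knot $J$ is a binding component of some open book for $(S^3,\xi_{std})$ \cite{BEV}. By (\ref{push}), we may assume instead that it meets each page once, and after positive stabilizations that the binding is connected. So $J$ is the orbit of a point $o$ in the page $P$, and the monodromy $\phi$ is the identity near $o$.

Choose arcs $a_1,\dots,a_k$ cutting $P$ into a disc. Let $b_i$ be the usual push-off of $a_i$, with endpoints moved along the orientation of $\partial P$, meeting $a_i$ in one point $x_i$. We take $o$ outside the thin strips between $a_i$ and $b_i$. On $\mathcal H=P_{1/2}\cup -P_0$ put
$$\alpha_i=a_i\times\{\tfrac12\}\cup a_i\times\{0\},\qquad \beta_i=b_i\times\{\tfrac12\}\cup\phi(b_i)\times\{0\},$$
and $z=(o,\frac12)$, $w=(o,0)$. We call $P_{1/2}$ the {\em top page}. Let $\x=(x_1,\dots,x_k)$, on the top page. In the diagram $(\mathcal H,\bb,\ba)$, no nonzero nonnegative domain with $n_z=0$ starts at $\x$.

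\begin{theorem}\label{recall}
\begin{enumerate}
\item For any open book, if $w$ is ignored, then $\x$ represents the contact class {\em \cite{HKM}.}
\item The class of $\x$ in $\HFK$ of the mirror image is the invariant $\widehat\theta$ of the transverse knot {\em \cite{BVV}.} It has $M=2A=\sel+1$ {\em \cite{OST}.}
\item The union of a closed braid and its axis has $\widehat\theta\neq0$ {\em \cite{TN}.}
\item Inserting a positive generator in a braid word preserves the condition $\widehat\theta\neq0$ {\em \cite{B1}.}
\end{enumerate}
\end{theorem}

We need a variant of this diagram, which we call the {\em marked} diagram. Remove a small disc around $o$ from $P$, and call the result $P^\circ$ and the new boundary circle $\mu$. Join $\mu\times\{\frac12\}$ to $\mu\times\{0\}$ by a tube. Let $\beta_0=\mu\times\{\frac12\}$. Choose an arc $a\subset P^\circ$ from $\partial P$ to $\mu$ missing the thin strips, and let $\alpha_0$ run along the two copies of $a$ and through the tube. Put $z$ next to $\beta_0$ on the top page, and $w$ in the tube.

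The marked diagram describes the same knot. Every generator contains the point $\alpha_0\cap\beta_0$. The region of $z$ lies on both sides of $\alpha_0$, so $\alpha_0$ does not occur in the boundary of a domain. Hence generators and domains in the two diagrams correspond, with the same $n_z$, $n_w$ and index. Domains with $n_z=n_w=0$ miss the tube, so the two complexes $\CFK$ are the same bigraded complex.

\begin{lemma}\label{source}
In the marked diagram of $J$ we have $\partial_z[\x]\neq0$.
\end{lemma}

\begin{proof}
The closure of $W_0$ is a braid with its axis, and $W$ arises from $W_0\s_5$ by inserting positive generators. By Theorem~\ref{recall}, $[\x]$ is a nonzero class with $(M,A)=(6,3)$.

The knot $J_1$ is fibered and positive, so its top knot Floer group has rank one \cite{OS2} and $\tau(J_1)=g(J_1)=3$ \cite{Li}. Therefore the group $G:=\HFK(\overline{J_1})$ of the mirror image vanishes for $A>3$, and for $A=3$ it is supported in $M=6$. The left-handed trefoil has generators $e_1,e_0,e_{-1}$ with $(M,A)=(2,1),(1,0),(0,-1)$, and its vertical differential sends $e_1$ to $e_0$.

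By the K\"unneth formula \cite{OS}, the part of $\HFK(\overline J)$ in bidegree $(6,3)$ is
$$(G_{4,2}\otimes e_1)\oplus(G_{5,3}\otimes e_0)\oplus(G_{6,4}\otimes e_{-1})=G_{4,2}\otimes e_1.$$
The first vertical differential $\partial$ is injective there, since $\partial(u\otimes e_1)=\partial u\otimes e_1+u\otimes e_0$. So $\partial[\x]\neq0$. As $\partial_w\x=0$, we must have $\partial=\partial_z$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{floer}. }
By Lemma~\ref{vanish}, we only have to show that $c(\Sigma_2(T_m))\neq0$.

The cable $T_m$ meets each page $P$ in two points near $o$, and the double cover is trivial over the exterior of $J$. So $\Sigma_2(T_m)$ has an open book with page and monodromy
$$S=P^\circ\cup_\mu P^\circ,\qquad h=(\phi\cup\phi)\,D_\mu^{\,m+m_0},$$
where $D_\mu$ is the right-handed Dehn twist and $m_0$ is a constant. This open book supports the lifted contact structure, as one sees by lifting an adapted form as in Lemma~\ref{axis}.

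The two copies of $a$ form an arc $a_0\subset S$. Together with the two copies of the other arcs, now called $a_1,\dots,a_{2k}$, it cuts $S$ into a disc. Let $(\mathcal H_S,\bg,\ba)$ be the diagram of $(S,h)$ built from these arcs and their push-offs $b_i$. By Theorem~\ref{recall}(1), the generator $\x_S=(x_0,\dots,x_{2k})$ represents $c(\Sigma_2(T_m))$.

For $i\geq1$, let $b_i'$ be a further push-off of $b_i$, and define $\beta_i$ from $b'_i$ as $\gamma_i$ is defined from $b_i$. Let $\beta_0=\mu\times\{\frac12\}$, with basepoints $z_1,z_2$ on its two sides. Outside the thin strips, the top page consists of the regions of $z_1$ and $z_2$. Let $\y=(y_0,\dots,y_{2k})$, where $y_i$ is the point of $\alpha_i\cap\beta_i$ on the top page. It is a cycle for the same reason as $\x$.

The diagram $(\mathcal H_S,\bb,\ba,z_1,z_2)$ does not depend on $m$. Compressing along $\beta_0$ and erasing $\alpha_0$ turns it into the connected sum of two copies of $(\mathcal H,\bb,\ba,z,w)$ at their points $w$. Thus it describes the mirror image of $J\#J^r$, where $J^r$ is the reverse of $J$. The curve $\gamma_0$ is a longitude, and each twist $D_\mu$ lowers its framing by one. (The sign can be read off when $P$ is a disc: the annulus with monodromy $D_\mu^m$ gives $(+m)$-surgery on the unknot, and our diagrams describe the opposite orientation.) So Lemma~\ref{surgery} applies to $(\mathcal H_S,\bg,\bb,\ba)$ when $m$ is large.

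We show that $f(\y)=\x_S$. The top generator $\Theta$ consists of the points $\Theta_i\in\gamma_i\cap\beta_i$ on the top page. For each $i$ there is a small triangle $\Delta_i$ with vertices $\Theta_i,y_i,x_i$. Consider a nonnegative triangle domain with inputs $\Theta$ and $\y$ and with $n_{z_1}=n_{z_2}=0$. Let $d$ be its multiplicity in $\Delta_i$. Put $\epsilon=1$ if $x_i$ belongs to its output, and $\epsilon=0$ otherwise.

Suppose $i\geq1$. Let $u$ and $v$ be the multiplicities across the sides $y_ix_i$ and $y_i\Theta_i$ of $\Delta_i$. Let $u'$ and $v'$ be those opposite $\Delta_i$ at $x_i$ and $\Theta_i$. The other two regions around $\Delta_i$ contain a basepoint. The corner conditions at $y_i$, $\Theta_i$ and $x_i$ are
$$d-u-v=1,\qquad d+v'-v=1,\qquad d+u'-u=\epsilon.$$
The first two give $u=v'=0$ and $d=1+v$. The third then gives $d=\epsilon=1$ and $v=u'=0$.

For $i=0$, only the regions across $y_0\Theta_0$ and opposite $\Delta_0$ at $x_0$ can contribute. In the same notation the conditions are $d-v=1$ and $d+u'=\epsilon$, with the same conclusion.

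So the output is $\x_S$, and the domain differs from $\sum\Delta_i$ by a periodic domain vanishing on the top page. Every curve meets the top page, so this periodic domain is zero. The homogeneous versions of the same equations show that the triple is weakly admissible. The domain $\sum\Delta_i$ has a unique holomorphic representative, and $f(\y)=\x_S$ follows.

By Lemma~\ref{surgery}, the theorem is now reduced to the next statement.

\begin{claim}\label{claim}
The class $\partial_{z_1}\partial_{z_2}[\y]$ is nonzero.
\end{claim}

\noindent{\em Proof of Claim~\ref{claim}. }
The circles $\mu\times\{\frac12\}$ and $\mu\times\{0\}$ cut $\mathcal H_S$ into two halves. A generator of $(\bb,\ba)$ consists of $y_0$ and a pair $(\mathbf u_1,\mathbf u_2)$ of generators for $J$, one in each half, and $\y$ corresponds to $(\x,\x)$. Put
$$\ell(\mathbf u_1,\mathbf u_2):=A(\mathbf u_1)+A(\mathbf u_2).$$
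As before, $\alpha_0$ does not occur in the boundary of a domain. So a domain has a single multiplicity $\nu$ along $\mu\times\{0\}$. Its $i$th half is a domain for $J$ with $(n_z,n_w)=(n_{z_i},\nu)$. Hence it raises $\ell$ by
$$2\nu-n_{z_1}-n_{z_2}.$$
In particular $\ell$ filters $\CFK$. The parts of lowest order in the differential, in $\partial_{z_1}$ and in $\partial_{z_2}$ count the domains with $\nu=0$.

A domain with $\nu=n_{z_2}=0$ is a disjoint union of two domains, each in a copy of the marked diagram of $J$. If it has index one and a holomorphic representative, then one of the two is trivial. The same holds when $\nu=n_{z_1}=0$. It follows that the first page of the spectral sequence of $\ell$ is $\HFK(\overline J)\otimes\HFK(\overline J)$, and that the leading term of the cycle $\partial_{z_1}\partial_{z_2}\y$ represents
$$\partial_z[\x]\otimes\partial_z[\x]$$
on that page. This is nonzero by Lemma~\ref{source}.

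The spectral sequence converges to $\HFK(\overline{J\#J^r})$. By the K\"unneth formula, this group has the same dimension as the first page. Hence all later differentials vanish, and the class survives. This proves the claim and Theorem~\ref{floer}.
\hfill $\Box$

\begin{remark}
Since $\psi(T_m)=\psi(T'_m)=0$, these examples do not decide whether $\psi$ itself can distinguish transverse knots with the same classical invariants. We also do not know whether $\Sigma_2(T_m)$ is symplectically fillable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BEV} K. Baker, J. Etnyre and J. Van Horn-Morris, {\em Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012).

\bibitem{B1} J. Baldwin, {\em Comultiplication in link Floer homology and transversely nonsimple links}, Algebr. Geom. Topol. 10 (2010).

\bibitem{B2} J. Baldwin, {\em On the spectral sequence from Khovanov homology to Heegaard Floer homology}, Int. Math. Res. Not. (2011).

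\bibitem{BP} J. Baldwin and O. Plamenevskaya, {\em Khovanov homology, open books, and tight contact structures}, Adv. Math. 224 (2010).

\bibitem{BVV} J. Baldwin, D. S. Vela-Vick and V. V\'ertesi, {\em On the equivalence of Legendrian and transverse invariants in knot Floer homology}, Geom. Topol. 17 (2013).

\bibitem{Ben} D. Bennequin, {\em Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983).

\bibitem{BM} J. Birman and W. Menasco, {\em Stabilization in the braid groups I, II}, Geom. Topol. 10 (2006).

\bibitem{CN} W. Chongchitmate and L. Ng, {\em An atlas of Legendrian knots}, Exp. Math. 22 (2013).

\bibitem{Co} V. Colin, {\em Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris 324 (1997).

\bibitem{CH} V. Colin and K. Honda, {\em Constructions contr\^ol\'ees de champs de Reeb et applications}, Geom. Topol. 9 (2005).

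\bibitem{DG} F. Ding and H. Geiges, {\em A unique decomposition theorem for tight contact 3-manifolds}, Enseign. Math. 53 (2007).

\bibitem{EH} J. Etnyre and K. Honda, {\em Cabling and transverse simplicity}, Ann. of Math. 162 (2005).

\bibitem{Go} J. Gonzalo, {\em Branched covers and contact structures}, Proc. Amer. Math. Soc. 101 (1987).

\bibitem{HKP} S. Harvey, K. Kawamuro and O. Plamenevskaya, {\em On transverse knots and branched covers}, Int. Math. Res. Not. (2009).

\bibitem{Ho} H. Hofer, {\em Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993).

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, {\em On the contact class in Heegaard Floer homology}, J. Differential Geom. 83 (2009).

\bibitem{Ito} T. Ito, {\em On the 3-dimensional invariant for cyclic contact branched coverings}, Topology Appl. 216 (2017).

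\bibitem{K} K. Kawamuro, {\em Khovanov-Rozansky homology and the braid index of a knot}, arXiv:0707.1130.

\bibitem{Li} C. Livingston, {\em Computations of the Ozsv\'ath-Szab\'o knot concordance invariant}, Geom. Topol. 8 (2004).

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, {\em Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, {\em Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005).

\bibitem{OST} P. Ozsv\'ath, Z. Szab\'o and D. Thurston, {\em Legendrian knots, transverse knots and combinatorial Floer homology}, Geom. Topol. 12 (2008).

\bibitem{P1} O. Plamenevskaya, {\em Transverse knots and Khovanov homology}, Math. Res. Lett. 13 (2006).

\bibitem{P2} O. Plamenevskaya, {\em Transverse knots, branched double covers and Heegaard Floer contact invariants}, J. Symplectic Geom. 4 (2006).

\bibitem{Ro} L. Roberts, {\em On knot Floer homology in double branched covers}, Geom. Topol. 17 (2013).

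\bibitem{Ru} L. Rudolph, {\em Positive links are strongly quasipositive}, Geom. Topol. Monogr. 2 (1999).

\bibitem{St} J. Stallings, {\em Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32 (1978).

\bibitem{TN} L. Tovstopyat-Nelip, {\em The transverse invariant and braid dynamics}, arXiv preprint (2018).

\bibitem{Wa} A. Wand, {\em Tightness is preserved by Legendrian surgery}, Ann. of Math. 182 (2015).

\bibitem{Wu} H. Wu, {\em Braids, transversal links and the Khovanov-Rozansky theory}, Trans. Amer. Math. Soc. 360 (2008).

\end{thebibliography}

\end{document}
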